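\documentclass[peerreview,a4paper,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mydef}{Definition}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{mynot}{Notation}
\newtheorem{myrem}{Remark}

\begin{document}

\title{MAC Polarization, Polarization Levels and the Compound Rate of Polar Codes Have No Single-Letter Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MAC polarization can shrink the symmetric capacity region, and a single-letter test for the absence of this loss is known. We prove that the region that remains has no single-letter formula, whatever the input alphabets. For two binary users, no single-letter condition even tells whether its dominant face is a single point. The latter follows from a theorem on ordinary binary polar codes: no single-letter condition decides whether the good indices of one symmetric channel are good for another. Hence neither the compound rate of polar codes nor the set of polarization levels of a channel has a single-letter characterization. Over a nontrivial Abelian group, the frequencies of the levels have a single-letter formula exactly when the order of the group is prime. These results are unconditional, and they cover every formula whose auxiliary variables have bounded alphabets.
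\end{abstract}

\section{Introduction}

The transform of Ar{\i}kan \cite{Arikan} converts many copies of a binary-input channel into synthetic channels, almost all of which are nearly perfect or nearly useless. The proportion of nearly perfect ones is the symmetric capacity. Thus one mutual information predicts the outcome of an infinite recursion. The same is true for input alphabets of prime size \cite{STA}.

Over a general finite Abelian group, the synthetic channels approach channels that reveal the input modulo a subgroup \cite{ParkBarg,SP,NT16}. The subgroups that occur with positive frequency are called the \emph{polarization levels}. Their frequencies are known for some erasure-type channels \cite{Sakai}. Nasser \cite{Levels} restricted the levels of channels with many symmetries, and stated their determination in general as an open problem.

For a multiple access channel (MAC), joint polarization of the users keeps the symmetric sum-capacity but may shrink the rate region \cite{STY,AT}. Nasser and Telatar \cite{NT17} used Fourier analysis to obtain a single-letter test that identifies the MACs with no loss. When their test fails, the remaining region has been known in general only as the limit of the recursion.

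A question of the same kind arises for a single binary input. Does a polar code designed for a channel $W$ also work on a channel $V$? It does if $W$ is degraded from $V$ \cite{Korada}, and more generally if $V$ is less noisy than $W$ \cite{SR}. It may fail for two channels of equal capacity \cite{HKU}. Hassani, Korada and Urbanke \cite{HKU} gave sequences of bounds converging to the rate achievable on both channels. Renes, Sutter and Hassani \cite{RSH} gave sufficient conditions for and against the alignment of the two sets of good indices. No exact single-letter condition was found.

We show that none of these three questions has a single-letter answer. The reason lies in the branch of the recursion that contains only plus signs. After $j$ steps, this branch observes the input through $2^j$ copies of the channel, so the outcome of polarization distinguishes the powers of two from other numbers. By a theorem of Wilkie \cite{Wilkie}, a finite formula made of entropies cannot do so. The main work is to construct channels for which this effect is visible and the other branches do not hide it.

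K\"orner \cite{Korner} asked what should count as a single-letter characterization. Agarwal \cite{Agarwal} proposed a definition with bounded auxiliary alphabets, and excluded such formulas for finite-state channels by an uncomputability argument. The quantities studied here concern memoryless channels, and the rates can be approximated to any accuracy, so that argument does not apply. Our notion of a formula is broader than his, and extends the semialgebraic descriptions proposed for entropy regions in \cite{GMM}. Some restriction is necessary: Li \cite{Li} showed that quantifiers over random variables with unbounded alphabets can express all of arithmetic.

The losses themselves can be avoided by changing the construction, through rate splitting \cite{STY}, monotone chain rules \cite{Monotone} or universal polarization \cite{HU,SW}. Our results concern the original construction.

Section II fixes the definitions and states the main results. Section III gives a sufficient condition for alignment. Section IV proves that alignment has no single-letter characterization and draws the consequences. Section V treats arbitrary Abelian groups and any number of users.

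\section{Preliminaries}

All alphabets are finite, and logarithms are in base 2.

\subsection{Polarization}

Let $G$ be a finite Abelian group and let $W:G\longrightarrow\mathcal Z$ be a channel. Let $U_1,U_2$ be independent and uniform in $G$. Send $X_1=U_1+U_2$ and $X_2=U_2$ through independent copies of $W$, and call the outputs $Z_1,Z_2$. The channel $W^-$ has input $U_1$ and output $(Z_1,Z_2)$. The channel $W^+$ has input $U_2$ and output $(Z_1,Z_2,U_1)$.

\begin{mynot}
For a finite word $s$ over $\{-,+\}$, $W^s$ is obtained by applying the signs of $s$ from left to right. The word of $j$ plus signs is written $+^j$. We fix independent uniform signs $s_1,s_2,\ldots$, the same for all channels, and put $W_n=W^{(s_1,\ldots,s_n)}$.
\end{mynot}

\begin{mynot}
Let $H$ be a subgroup of $G$, and let a bar denote reduction modulo $H$. For a uniform input $X$ with output $Z$, put $I_H(W)=I(X;Z|\bar X)$ and $I(W)=I_G(W)=I(X;Z)$.
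\end{mynot}

As in \cite[Remark 1]{NT17}, the chain rule gives
\begin{align*}
2I_H(W)&=I(U_1;Z_1Z_2\bar U_2|\bar U_1)+I(U_2;Z_1Z_2U_1|\bar U_2)\\
&=I_H(W^-)+I_H(W^+)+2\Delta_H(W),
\end{align*}
where
\begin{equation}\label{eq:Delta}
\Delta_H(W):=\tfrac12 I(U_1;\bar U_2|Z_1Z_2\bar U_1)\geq0 .
\end{equation}
So $I_H(W_n)$ is a bounded supermartingale, and $I(W_n)$ is a martingale. Define
\begin{equation}\label{eq:L}
I_H^\infty(W):=\lim_{n\to\infty}\mathbb E\,I_H(W_n),\qquad
L_H(W):=I_H(W)-I_H^\infty(W)=\sum_{n\geq0}\mathbb E\,\Delta_H(W_n).
\end{equation}

\begin{myprop}[\cite{SP,NT16}]
For every $\epsilon>0$, the following holds with probability tending to one as $n\to\infty$. There is a subgroup $K$ of $G$ such that, for the channel $W_n$, both $I(X;Z)$ and $I(X\bmod K;Z)$ are within $\epsilon$ of $\log|G/K|$.
\end{myprop}

By the chain rule, $I_H(W_n)$ is then within $O(\epsilon)$ of $\log|H/(H\cap K)|$ for every $H$, and these numbers determine $K$. The supermartingales converge almost surely. Hence there is a random subgroup $K$ such that $I_H(W_n)\to\log|H/(H\cap K)|$ for all $H$. Writing $\pi_W$ for its distribution, we have
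\begin{equation}\label{eq:pi}
I_H^\infty(W)=\sum_K\pi_W(K)\log|H/(H\cap K)|.
\end{equation}
The \emph{polarization levels} of $W$ are the subgroups $K$ with $\pi_W(K)>0$.

An $m$-user MAC is a channel with input group $G=G_1\times\cdots\times G_m$. For $S\subset\{1,\ldots,m\}$, we write $I_S$ for $I_H$ with $H=\prod_{i\in S}G_i$. The region achieved by MAC polar codes \cite{STY,AT,NT16} is
\[
\mathcal J^\infty(W)=\Big\{R\in[0,\infty)^m:\ \sum_{i\in S}R_i\leq I_S^\infty(W)\text{ for all }S\Big\}.
\]
Its \emph{dominant face} is the subset on which $\sum_iR_i=I(W)$.

When $G=\mathbb Z_2$, $I(W_n)$ converges almost surely to $0$ or $1$. We say accordingly that $W$ \emph{becomes useless} or \emph{becomes perfect}.

\begin{mydef}
For binary-input channels $W$ and $V$, put
\[
\mu(W,V):=\mathbb P[\,W\text{ becomes perfect and }V\text{ becomes useless}\,].
\]
We say that $W$ is \emph{aligned} with $V$, and write $W\sqsubseteq V$, if $\mu(W,V)=0$.
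\end{mydef}

Thus $W\sqsubseteq V$ means that a polar code for $W$ can be used on $V$ after freezing a vanishing fraction of its indices. The \emph{compound rate} of polar codes under successive cancellation decoding \cite{HKU} is
\begin{equation}\label{eq:compound}
C(W,V)=\lim_{n\to\infty}\mathbb E\min\{I(W_n),I(V_n)\}=I(W)-\mu(W,V).
\end{equation}

\subsection{Single-letter characterizations}

\begin{mydef}
A subset of $\mathbb R^d$ is \emph{definable} if it is described by a finite formula built from real constants, real variables, $+$, $\times$, $\exp$, $=$, $<$, logical connectives, and quantifiers over real variables. A function is definable if its graph is.
\end{mydef}

Once the alphabets are fixed, a channel is a point of some $\mathbb R^d$. We identify a rate region with the set of pairs formed by a channel and one of its rate vectors.

\begin{mydef}
A property, function or region attached to channels has \emph{no single-letter characterization} if it is not definable for some fixed alphabets.
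\end{mydef}

\begin{myrem}
The definable descriptions include all of the following.
\begin{itemize}
\item Entropies, divergences and Fourier coefficients of finitely many random variables.
\item Optimization over auxiliary variables whose alphabet sizes are bounded in terms of the channel alphabets, with arbitrary Markov constraints and nested maxima and minima.
\item Unions and intersections over such variables, closures and convex hulls.
\item Any fixed number of channel uses or polarization steps.
\end{itemize}
The formula may change arbitrarily with the alphabets. In particular, degradation, the less noisy order and the test of \cite{NT17} are definable.
\end{myrem}

\begin{myprop}[Wilkie \cite{Wilkie}]\label{prop:Wilkie}
Every definable subset of $\mathbb R$ is a finite union of points and intervals.
\end{myprop}

We use two consequences of these definitions and of Proposition \ref{prop:Wilkie}. First, the limit of a definable function as a real parameter tends to $0$ is definable, because a limit is expressed by quantifiers. Second, a bounded definable function $f$ on $(0,1)$ has a limit at $0$. Indeed, each set $\{f>c\}$ either contains or misses some interval $(0,\epsilon)$.

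\subsection{Useful notation}

We use the standard calculus of binary-input memoryless symmetric (BMS) channels \cite{RU}. For $u\in[0,1]$, let $[u]$ be the binary symmetric channel with crossover probability $(1-\sqrt u)/2$. So $[0]$ is useless and $[1]$ is perfect. A BMS channel is a mixture of such channels in which the receiver learns $u$. We identify it with the distribution of $u$.

Define $[u]\boxtimes[v]=[uv]$ and
\[
[a^2]\circledast[b^2]=\frac{1+ab}2\Big[\Big(\frac{a+b}{1+ab}\Big)^2\Big]+\frac{1-ab}2\Big[\Big(\frac{a-b}{1-ab}\Big)^2\Big],\qquad a,b\in[0,1],
\]
where a term of weight zero is omitted. Extend both operations bilinearly to finitely supported signed measures on $[0,1]$. They are commutative and associative, and
\[
W^-=W\boxtimes W,\qquad W^+=W\circledast W.
\]
The identity of $\circledast$ is $[0]$, and $[u]\circledast[1]=[1]$.

For a signed measure $\sigma$ and $0\leq\rho<1$, put
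\[
D_\sigma(\rho):=\int\frac{u}{1-\rho u}\,d\sigma(u),\qquad \chi(\sigma):=D_\sigma(0)=\int u\,d\sigma(u).
\]
We call $\sigma$ \emph{regular} if its total mass is zero and it has no mass at $1$. In that case $D_\sigma$ extends smoothly to $[0,1]$, and $\sigma\circledast[1]=0$. Moreover, $\sigma\circledast C$ and $\sigma\boxtimes C$ are regular for every finitely supported measure $C$.

\subsection{Main results}

\begin{mythe}\label{the:align}
The relation $W\sqsubseteq V$ has no single-letter characterization. This already holds for BMS channels with $11$ output symbols.
\end{mythe}

Theorem \ref{the:align} implies that none of the following has a single-letter characterization:
\begin{itemize}
\item (Corollary \ref{cor:compound}) The compound rate of polar codes for two BMS channels.
\item (Corollary \ref{cor:MAC}) The set of MACs with two binary users for which the dominant face of $\mathcal J^\infty$ is a single point.
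\item (Corollary \ref{cor:MAC}) The set of polarization levels of a channel over $\mathbb Z_2\times\mathbb Z_2$.
\end{itemize}

The second theorem concerns the size of the loss, and it covers all alphabets.

\begin{mythe}\label{the:groups}
Let $H$ be a subgroup of a finite Abelian group $G$, with $\{0\}\neq H\neq G$. The function $I_H^\infty$ is not definable on the channels with $|G/H|+3$ output symbols. Consequently:
\begin{enumerate}
\item For all $m\geq2$ and all nontrivial $G_1,\ldots,G_m$, the region $\mathcal J^\infty$ has no single-letter characterization.
\item For a nontrivial group $G$, the distribution $\pi_W$ has a single-letter formula if and only if $|G|$ is prime.
\end{enumerate}
\end{mythe}

\section{A sufficient condition for alignment}

In this section and the next, $W$ and $V$ are BMS channels. We first express alignment as an infinite list of inequalities.

\begin{mylem}\label{lem:chi}
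The following are equivalent:
\begin{enumerate}
\item $W\sqsubseteq V$.
\item $\chi(W^s)\leq\chi(V^s)$ for every word $s$.
\item $\chi(W^s)\leq\chi(V^s)$ for every sufficiently long word $s$.
\end{enumerate}
\end{mylem}
\begin{proof}
We have $I([u])=\frac1{\ln2}\sum_{k\geq1}\frac{u^k}{2k(2k-1)}$, and the coefficients of this series sum to $1$. Hence every BMS channel satisfies
\begin{equation}\label{eq:Ichi}
\frac{\chi(W)}{2\ln2}\leq I(W)\leq\chi(W).
\end{equation}
Clearly 2) implies 3). Under 3), we get $I(V_n)\geq I(W_n)/(2\ln2)$ for large $n$, which gives 1).

Suppose that 2) fails at $s$. A minus step squares $\chi$. By \eqref{eq:Ichi}, appending enough minus signs to $s$ gives a word $s'$ with $I(W^{s'})>I(V^{s'})$. Condition on the signs starting with $s'$. By the martingale property, $W$ and $V$ then become perfect with probabilities $I(W^{s'})$ and $I(V^{s'})$. Therefore $\mu(W,V)\geq2^{-|s'|}\big(I(W^{s'})-I(V^{s'})\big)>0$.
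\end{proof}

To verify infinitely many of these inequalities at once, we use the whole function $D$.

\begin{mylem}\label{lem:identities}
Let $\sigma$ have total mass zero, and let $C$ be a finitely supported measure. For $0\leq\rho<1$,
\begin{align}
D_{\sigma\boxtimes C}(\rho)&=\int v\,D_\sigma(\rho v)\,dC(v),\label{eq:minus}\\
\chi(\sigma\circledast C)&=\int_{[0,1)}(1-v)^2D_\sigma(v)\,dC(v).\label{eq:plus}
\end{align}
If $D_\sigma\geq0$ on $[0,1)$ and $C$ is nonnegative, then $D_{\sigma\boxtimes C}\geq0$ and $D_{\sigma\circledast C}\geq0$ on $[0,1)$.
\end{mylem}
\begin{proof}
Equation \eqref{eq:minus} is immediate from $[u]\boxtimes[v]=[uv]$. For $v<1$, the definition of $\circledast$ gives
\[
\chi([u]\circledast[v])=1-\frac{(1-u)(1-v)}{1-uv}=v+(1-v)^2\frac u{1-uv}.
\]
Integrating against $\sigma$ removes the term $v$. Since $\sigma\circledast[1]=0$, this proves \eqref{eq:plus}.

Positivity for $\boxtimes$ follows from \eqref{eq:minus}. For $\circledast$, we have
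\[
(1-\rho)^2D_{\sigma\circledast C}(\rho)\stackrel{(a)}=\chi(\sigma\circledast C\circledast[\rho])\stackrel{(b)}\geq0 .
\]
Here (a) is \eqref{eq:plus} for the pair $\sigma\circledast C$ and $[\rho]$, and (b) is \eqref{eq:plus} for the pair $\sigma$ and $C\circledast[\rho]$.
\end{proof}

\begin{myprop}\label{prop:sufficient}
Let $J\geq0$. Suppose that $D_{V^s-W^s}\geq0$ on $[0,1)$ for $s=+^J$ and for each word $s=(+^j,-)$ with $0\leq j<J$. Then $W\sqsubseteq V$.
\end{myprop}
\begin{proof}
By commutativity,
\[
V^--W^-=(V-W)\boxtimes(V+W),\qquad V^+-W^+=(V-W)\circledast(V+W).
\]
Lemma \ref{lem:identities} therefore shows that the inequality $D_{V^s-W^s}\geq0$ passes from a word to all its extensions. Every word of length at least $J$ extends one of the listed words. Taking $\rho=0$ gives condition 3) of Lemma \ref{lem:chi}.
\end{proof}

The condition $D_{V-W}\geq0$ is the $\chi^2$ form of the less noisy order \cite{MP}. Its preservation by polarization is due to Sutter and Renes \cite{SR}.

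\section{Alignment has no single-letter characterization}

We construct pairs of channels depending on a real parameter $x$. At the word $+^j$, the difference between their values of $\chi$ will have the sign of $(2^j-1-x)^2-\frac14$. Whenever this sign is positive, a minus step will make the two channels comparable. Proposition \ref{prop:sufficient} will then dispose of all the remaining words.

\subsection{The channels}

Put $A=[\frac14]$. The definition of $\circledast$ gives
\begin{equation}\label{eq:AA}
A\circledast A=\tfrac58\big[\tfrac{16}{25}\big]+\tfrac38[0].
\end{equation}
Fix distinct numbers $w_1,\ldots,w_4\in(0,1)$ with $w_1=\frac14$. Put $\Omega=\{0,w_1,\ldots,w_4\}$ and $q(\rho)=\prod_{i=1}^4(1-w_i\rho)$.

For every polynomial $p$ of degree at most $3$, there is a regular measure $\sigma$ on $\Omega$ with $D_\sigma=p/q$. The partial fraction expansion of $p/q$ determines the masses at $w_1,\ldots,w_4$, and the mass at $0$ is chosen to make the total zero. Define regular measures $\alpha,\beta,\gamma$ on $\Omega$ by
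\[
D_\alpha(\rho)=\frac{c_0\,\rho(\rho-\frac14)^2}{q(\rho)},\qquad
D_\beta(\rho)=\frac{c_1\,\rho}{q(\rho)},\qquad
D_\gamma(\rho)=\frac1{q(\rho)}.
\]
By \eqref{eq:plus} and \eqref{eq:AA}, the constants $c_0,c_1>0$ can be chosen so that
\begin{equation}\label{eq:values}
\begin{gathered}
\chi(\alpha)=\chi(\beta)=\chi(\alpha\circledast A)=0,\\
\chi(\gamma)=\chi(\beta\circledast A)=1,\qquad \chi(\alpha\circledast A\circledast A)=2.
\end{gathered}
\end{equation}

For $x>0$ and $0<t<\frac12$, define a BMS channel $B$ and a regular measure $\sigma$ by
\[
B=(1-2t)[0]+tA+t[1],\qquad
\sigma=\alpha+t(1-2x)\beta+t^2\big(x^2-\tfrac14\big)\gamma .
\]
Let $P$ be the uniform distribution on $\Omega$. For $\delta>0$, put
\begin{equation}\label{eq:channels}
W=(1-\delta)B+\delta P,\qquad V=W+\delta^2\sigma .
\end{equation}
For small $\delta$, both are probability distributions on $\Omega\cup\{1\}$. The point $0$ needs one output symbol, and each of the other five points needs two. So $W$ and $V$ have $11$ output symbols, and their transition probabilities are polynomials in $(x,t,\delta)$.

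\subsection{Proof of Theorem \ref{the:align}}

For an integer $N\geq0$, let $B^{\circledast N}$ be the $N$-fold $\circledast$-product of $B$, with $B^{\circledast0}=[0]$. Define the regular measures
\[
\sigma_N=\sigma\circledast B^{\circledast N},\qquad \tau_N=\sigma_N\boxtimes B^{\circledast(N+1)}.
\]

\begin{mylem}\label{lem:tests}
Fix $x>0$ and $N\geq0$. For all sufficiently small $t>0$:
\begin{enumerate}
\item If $|N-x|<\frac12$, then $\chi(\sigma_N)<0$.
\item If $|N-x|>\frac12$, then $D_{\tau_N}>0$ on $[0,1]$.
\item If $N>x+\frac12$, then $D_{\sigma_N}>0$ on $[0,1]$.
\end{enumerate}
\end{mylem}
\begin{proof}
See Appendix \ref{app:tests}.
\end{proof}

\begin{myprop}\label{prop:windows}
Fix $x>0$ and let $d(x)=\min_{j\geq0}|2^j-1-x|$. For every sufficiently small $t>0$, and then for every sufficiently small $\delta>0$, the channels \eqref{eq:channels} satisfy:
\begin{itemize}
\item If $d(x)>\frac12$, then $W\sqsubseteq V$.
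\item If $d(x)<\frac12$, then $W\not\sqsubseteq V$.
\end{itemize}
\end{myprop}
\begin{proof}
Fix $t$ and $j$, and put $N=2^j-1$. As $\delta\to0$, both $W$ and $V$ equal $B+O(\delta)$. Therefore
\begin{align}
V^{+^j}-W^{+^j}&=\delta^2\sigma\circledast\sum_{i=0}^NV^{\circledast i}\circledast W^{\circledast(N-i)}=2^j\delta^2\sigma_N+O(\delta^3),\label{eq:first}\\
V^{(+^j,-)}-W^{(+^j,-)}&=\big(V^{+^j}-W^{+^j}\big)\boxtimes\big(V^{+^j}+W^{+^j}\big)=2^{j+1}\delta^2\tau_N+O(\delta^3).\label{eq:second}
\end{align}
The middle expressions show that these measures are regular. Their supports lie in a finite subset of $[0,1)$ that does not depend on $\delta$. Hence the error terms change $D$ by $O(\delta^3)$, uniformly on $[0,1]$.

Suppose that $d(x)<\frac12$, and choose $j$ with $|2^j-1-x|<\frac12$. Part 1) of Lemma \ref{lem:tests} and \eqref{eq:first} give $\chi(V^{+^j})<\chi(W^{+^j})$ for small $t$ and then small $\delta$. By Lemma \ref{lem:chi}, $W\not\sqsubseteq V$.

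Suppose that $d(x)>\frac12$, and choose $J$ with $2^J-1>x+\frac12$. Take $t$ so small that part 2) of Lemma \ref{lem:tests} applies to $N=2^j-1$ for all $j<J$, and part 3) applies to $N=2^J-1$. These finitely many continuous functions have positive minima on $[0,1]$. By \eqref{eq:first} and \eqref{eq:second}, the hypothesis of Proposition \ref{prop:sufficient} holds for small $\delta$. So $W\sqsubseteq V$.
\end{proof}

Now assume that $\sqsubseteq$ is definable on BMS channels with $11$ output symbols. Since \eqref{eq:channels} is a polynomial family, the set
\[
\mathcal X=\big\{x>0:\ \exists t_0>0\ \forall t\in(0,t_0)\ \exists\delta_0>0\ \forall\delta\in(0,\delta_0),\ W\sqsubseteq V\big\}
\]
is definable. By Proposition \ref{prop:windows}, $2^j\in\mathcal X$ and $2^j-1\notin\mathcal X$ for every $j\geq1$. Hence $\mathcal X$ is not a finite union of points and intervals. This contradicts Proposition \ref{prop:Wilkie} and proves Theorem \ref{the:align}.

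\begin{myrem}
Take $x=2^j-1$. The same proof gives $D_{V^s-W^s}\geq0$ for $s=(+^i,-)$ and every $i<j$. So $0<\mu(W,V)\leq2^{-j}$, and all the inequalities of Lemma \ref{lem:chi} of depth less than $j$ hold. Even with $11$ output symbols, a failure of alignment can first appear at any depth.
\end{myrem}

\subsection{Consequences}

\begin{mycor}\label{cor:compound}
The compound rate $C(W,V)$ of two BMS channels has no single-letter characterization.
\end{mycor}
\begin{proof}
By \eqref{eq:compound}, $W\sqsubseteq V$ is equivalent to $C(W,V)=I(W)$.
\end{proof}

\begin{mycor}\label{cor:MAC}
For channels $M$ with input group $\mathbb Z_2\times\mathbb Z_2$, the following two conditions are equivalent and have no single-letter characterization:
\begin{enumerate}
\item The subgroup $K_0=\{(0,0),(1,1)\}$ is not a polarization level of $M$.
\item The dominant face of $\mathcal J^\infty(M)$ is a single point.
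\end{enumerate}
\end{mycor}
\begin{proof}
Evaluating \eqref{eq:pi} on the five subgroups of $\mathbb Z_2\times\mathbb Z_2$ gives
\[
I_{\{1\}}^\infty(M)+I_{\{2\}}^\infty(M)-I(M)=\pi_M(K_0).
\]
The left side is the length of the range of $R_1$ on the dominant face. This proves the equivalence.

Given BMS channels $W$ and $V$, let $M$ be the MAC that sends $X+Y$ through $W$ and, independently, $Y$ through $V$. The map $(X,Y)\mapsto(X+Y,Y)$ is a group automorphism, so it commutes with the polar transform. Hence $M^s$ is equivalent to the MAC built in the same way from $W^s$ and $V^s$. Its limit reveals $X+Y$ and nothing more exactly when $W$ becomes perfect and $V$ becomes useless. Thus $\pi_M(K_0)=\mu(W,V)$. The transition probabilities of $M$ are polynomials in those of $W$ and $V$, so Theorem \ref{the:align} applies.
\end{proof}

\begin{myrem}
The MAC in this proof satisfies $I(X+Y;Y|Z)=0$. By the test of \cite{NT17}, polarization preserves $I_{\{1\}}$. The obstruction therefore arises even when one of the two users suffers no loss.
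\end{myrem}

\section{Generalization to arbitrary groups and multiple users}

Fix $G$ and $H$ as in Theorem \ref{the:groups}, and abbreviate $\Delta_H$ and $L_H$ to $\Delta$ and $L$. We compute the leading term of the loss near a lossless channel.

Let $Q$ be the channel that tells whether its input is $0$.

\begin{mylem}\label{lem:Q}
$\Delta(Q)>0$.
\end{mylem}
\begin{proof}
Condition on $X_1\neq0$, $X_2\neq0$ and $\bar U_1=0$. If $\bar U_2=0$, then $X_1$ and $X_2$ are independent and uniform on $H\setminus\{0\}$, so $U_1=0$ with probability $1/(|H|-1)$. If $\bar U_2\neq0$, this probability is $1/|H|$. Both cases have positive probability, so \eqref{eq:Delta} is positive.
\end{proof}

For $0<y<1$ and $0<\delta<1-y$, define $W_{y,\delta}$ as follows. It draws one of three states independently of its input $X$, and reveals the state.
\begin{itemize}
\item With probability $y$, it reveals nothing else.
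\item With probability $1-y-\delta$, it reveals $\bar X$.
\item With probability $\delta$, it reveals the output of $Q$.
\end{itemize}
This channel has $|G/H|+3$ output symbols.

\begin{myprop}\label{prop:series}
For $0<y<1$,
\[
\lim_{\delta\to0}\frac{L(W_{y,\delta})}{\delta^2}=\Delta(Q)\sum_{n\geq0}2^n\,y^{2^{n+1}-2}.
\]
\end{myprop}
\begin{proof}
See Appendix \ref{app:series}.
\end{proof}

The next lemma is a classical fact on lacunary series, of a type going back to Hardy \cite{Hardy}. We include its proof.

\begin{mylem}\label{lem:Hardy}
The function $g(z)=\sum_{n\geq0}2^nz\,e^{-2^nz}$ is bounded on $(0,1)$ and has no limit as $z\to0$.
\end{mylem}
\begin{proof}
Let $\Psi(z)$ be the same sum taken over all $n\in\mathbb Z$. Then $\Psi$ is continuous, $\Psi(2z)=\Psi(z)$, and $0\leq\Psi(z)-g(z)\leq z$. So $g$ is bounded. If $g$ had a limit at $0$, then $\Psi$ would be constant. Put $\omega=2\pi/\ln2$, so that $2^{i\omega}=1$. We have
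\[
\int_1^2\Psi(z)z^{i\omega-1}dz=\sum_{n\in\mathbb Z}\int_{2^n}^{2^{n+1}}e^{-v}v^{i\omega}dv=\Gamma(1+i\omega)\neq0 .
\]
For constant $\Psi$, the left side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:groups}]
Suppose that $I_H^\infty$ is definable on the channels with $|G/H|+3$ output symbols. Then so is $L$, and so is the limit in Proposition \ref{prop:series} as a function of $y$. Substitute $y=e^{-z/2}$ and multiply by $zy^2/\Delta(Q)$, which is allowed by Lemma \ref{lem:Q}. We find that $g$ is definable. A bounded definable function has a limit at $0$, contrary to Lemma \ref{lem:Hardy}.

For 1), take $H=G_1\times\{0\}\times\cdots\times\{0\}$. Since $I_{\{1\}}\leq I_S$ whenever $1\in S$, the largest value of $R_1$ on $\mathcal J^\infty(W)$ is $I_H^\infty(W)$. A definable region would make this function definable.

For 2), if $|G|$ is prime, the only subgroups are $\{0\}$ and $G$, and \eqref{eq:pi} gives $\pi_W(\{0\})=I(W)/\log|G|$. Otherwise $G$ has a subgroup $H$ with $\{0\}\neq H\neq G$. By \eqref{eq:pi}, a definable $\pi_W$ would make $I_H^\infty$ definable.
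\end{proof}

\section{Discussion and Conclusion}

The test of \cite{NT17} decides by a finite computation whether MAC polarization loses anything. Our results show that it has no single-letter counterpart for the size of the loss, or for the collapse of the dominant face. They also explain why the bounds of \cite{HKU} and the conditions of \cite{RSH} come in infinite sequences. No fixed member of such a sequence is exact, even on fixed alphabets.

The theorems do not exclude infinite series, limits over the number of polarization steps, or auxiliary variables with unbounded alphabets. Nor do they prevent numerical approximation of the rates. We have not determined whether alignment is algorithmically decidable for channels with rational transition probabilities. We also leave open the corresponding questions for larger kernels, and for the set of levels, as opposed to their frequencies, over cyclic groups of composite order.

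\appendices

\section{Proof of Lemma \ref{lem:tests}}\label{app:tests}

Here $x$ and $N$ are fixed, and $O(\cdot)$ refers to $t\to0$. Since $\sigma\circledast[1]=0$, the binomial theorem gives
\begin{equation}\label{eq:binomial}
\sigma_N=\sum_{k=0}^N\binom Nkt^k(1-2t)^{N-k}\,\sigma\circledast A^{\circledast k}.
\end{equation}
By \eqref{eq:values},
\[
\chi(\sigma)=t^2\big(x^2-\tfrac14\big),\quad
\chi(\sigma\circledast A)=t(1-2x)+O(t^2),\quad
\chi(\sigma\circledast A\circledast A)=2+O(t).
\]
Therefore
\begin{align}
\chi(\sigma_N)&=t^2\Big(x^2-\tfrac14+N(1-2x)+N(N-1)\Big)+O(t^3)\nonumber\\
&=t^2\Big((N-x)^2-\tfrac14\Big)+O(t^3).\label{eq:parabola}
\end{align}
This proves part 1).

From now on assume that $|N-x|>\frac12$. Then $D_{\sigma_N}(0)>0$ for small $t$, by \eqref{eq:parabola}. The measures in \eqref{eq:binomial} are supported in a finite subset of $[0,1)$ that does not depend on $t$. Hence, in the norm of $C^1[0,1]$,
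\begin{equation}\label{eq:C1}
D_{\sigma_N}=(1-2Nt)D_\alpha+tF+O(t^2),\qquad F:=(1-2x)D_\beta+N\,D_{\alpha\circledast A}.
\end{equation}
The function $D_\alpha$ is nonnegative on $[0,1]$ and vanishes only at $0$ and $\frac14$. Also $D_\alpha'(0)>0$. Choose $\rho_0\in(0,\frac14)$ with $D_\alpha'>0$ on $[0,\rho_0]$. By \eqref{eq:C1}, $D_{\sigma_N}$ is increasing on this interval for small $t$, so
\begin{equation}\label{eq:nearzero}
D_{\sigma_N}(\rho)\geq D_{\sigma_N}(0)>0\qquad\text{for }0\leq\rho\leq\rho_0 .
\end{equation}

\emph{Part 2).} By \eqref{eq:minus}, extended to $\rho=1$ by continuity,
\[
D_{\tau_N}(\rho)=\int v\,D_{\sigma_N}(\rho v)\,dB^{\circledast(N+1)}(v).
\]
For $\rho\leq\rho_0$, this is positive by \eqref{eq:nearzero}, since $B^{\circledast(N+1)}$ has mass outside $0$. Next,
\[
B^{\circledast(N+1)}=[0]+(N+1)t\big(A+[1]-2[0]\big)+O(t^2).
\]
Together with \eqref{eq:C1}, this gives, uniformly on $[0,1]$,
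\[
D_{\tau_N}(\rho)=(N+1)t\Big(\tfrac14D_\alpha(\rho/4)+D_\alpha(\rho)\Big)+O(t^2).
\]
For $\rho>0$, the first term in the bracket vanishes only at $\rho=1$, and the second only at $\rho=\frac14$. So the bracket has a positive minimum on $[\rho_0,1]$, and $D_{\tau_N}>0$ there for small $t$.

\emph{Part 3).} By \eqref{eq:plus} and \eqref{eq:values},
\[
\tfrac9{16}F\big(\tfrac14\big)=(1-2x)\chi(\beta\circledast A)+N\chi(\alpha\circledast A\circledast A)=1-2x+2N>0 .
\]
Choose an open interval $\mathcal O$ around $\frac14$ on which $F\geq\frac12F(\frac14)$. Since $D_\alpha\geq0$, \eqref{eq:C1} gives $D_{\sigma_N}\geq\frac t2F(\frac14)-O(t^2)>0$ on $\mathcal O$. On the compact set $[\rho_0,1]\setminus\mathcal O$, the function $D_\alpha$ has a positive minimum, so $D_{\sigma_N}>0$ there for small $t$. The interval $[0,\rho_0]$ is covered by \eqref{eq:nearzero}.

\section{Proof of Proposition \ref{prop:series}}\label{app:series}

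Consider a channel that draws a state independently of its input and includes it in the output. A \emph{marking} gives each state some of the following two marks, possibly none.
\begin{itemize}
\item A state may be marked \emph{flat} only if every posterior distribution of the input in that state is invariant under translation by $H$.
\item A state may be marked \emph{resolved} only if every such posterior is supported on one coset of $H$.
\end{itemize}
Let $c$, $e$, $f$ and $r$ be the probabilities of no mark, both marks, flat only, and resolved only.

A state of $W^\pm$ is a pair of states of $W$. If $p_1,p_2$ are the posteriors of $X_1,X_2$, then the posterior in $W^-$ is the distribution of $X_1-X_2$. The posterior in $W^+$ is proportional to $p_1(U_1+\cdot)\,p_2(\cdot)$. So the following rules define markings.
\begin{itemize}
\item In $W^-$, a pair is flat if either state is flat, and resolved if both are resolved.
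\item In $W^+$, a pair is flat if both states are flat, and resolved if either is resolved.
\end{itemize}
These rules give
\begin{equation}\label{eq:marks}
c^-=c(c+2r),\quad e^-=e(e+2r),\quad c^+=c(c+2f),\quad e^+=e(e+2f).
\end{equation}
This is the recursion for mixtures of linear channels \cite{Linear}, although the unmarked states here are arbitrary channels.

\begin{mylem}\label{lem:marks}
Only pairs of unmarked states contribute to $\Delta(W)$. If $e>0$ and $c\leq e$, then
\[
L(W)\leq\kappa\,\frac{c^2}e,\qquad\text{where }\kappa=\tfrac12\log|H|.
\]
\end{mylem}
\begin{proof}
The mutual information in \eqref{eq:Delta} is an average over pairs of states. If one state is flat, then $U_1$ is uniform on its coset given $(Z_1,Z_2,\bar U_1,\bar U_2)$. If one state is resolved, then $\bar U_2$ is a function of $(Z_1,Z_2,\bar U_1)$. In both cases the pair contributes zero. For any pair, the mutual information is at most $\log|H|$. Hence $\Delta(W)\leq\kappa c^2$.

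By \eqref{eq:marks}, $e^\pm>0$ and $c^\pm/e^\pm\leq c/e\leq1$. So the hypothesis passes to $W^\pm$, and
\[
\frac12\Big(\frac{(c^-)^2}{e^-}+\frac{(c^+)^2}{e^+}\Big)\leq\frac ce\cdot\frac{c^-+c^+}2\stackrel{(a)}=\frac{c^2}e(1-e)=\frac{c^2}e-c^2,
\]
where (a) uses $c+r+f=1-e$. Apply this to each $W_n$ and sum over $n$. The expected values of $c^2$ along the process then sum to at most the initial value of $c^2/e$. The lemma follows from \eqref{eq:L}.
\end{proof}

Now let $W=W_{y,\delta}$. Mark the first state flat, give the second both marks, and leave the third unmarked. In what follows $y$ and $n$ are fixed, and $O(\cdot)$ refers to $\delta\to0$.

Put $T_n=W^{+^n}$ and $k=2^n$. The channel $T_n$ sends $k$ translates of its input through copies of $W$. The translations are revealed and are independent of the input. A state of $T_n$ is flat if all $k$ states are flat, and resolved if one of them is. Its mark probabilities therefore satisfy
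\[
c_n=(y+\delta)^k-y^k=k\delta y^{k-1}+O(\delta^2),\qquad e_n=(1-\delta)^k-y^k,\qquad r_n\leq k\delta .
\]

Consider the unmarked states of $T_n$ in which exactly one copy of $W$ acts as $Q$. They have total probability $k\delta y^{k-1}$, and the other unmarked states have probability $O(\delta^2)$. In each of these states, $T_n$ is $Q$ applied to a known translate of the input. Known translations of $X_1$ and $X_2$ do not change \eqref{eq:Delta}. By Lemma \ref{lem:marks},
\begin{equation}\label{eq:step}
\Delta(T_n)=4^n\,y^{2^{n+1}-2}\,\Delta(Q)\,\delta^2+O(\delta^3).
\end{equation}

For $T_n^-$, \eqref{eq:marks} gives $c_n^-=O(\delta^2)$ and $e_n^-\geq e_n^2$, and $e_n\to1-y^k>0$. So Lemma \ref{lem:marks} yields
\begin{equation}\label{eq:side}
L(T_n^-)=O(\delta^4).
\end{equation}
Applied to $T_n$ itself, the lemma yields
\begin{equation}\label{eq:tail}
\limsup_{\delta\to0}\frac{2^{-n}L(T_n)}{\delta^2}\leq\kappa\,\frac{2^n\,y^{2^{n+1}-2}}{1-y^{2^n}} .
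\end{equation}

Finally, \eqref{eq:L} implies that $L(W)=\Delta(W)+\frac12L(W^-)+\frac12L(W^+)$. Iterating along the plus branch, we get for every $J\geq1$
\[
L(W)=\sum_{n=0}^{J-1}2^{-n}\Big(\Delta(T_n)+\tfrac12L(T_n^-)\Big)+2^{-J}L(T_J).
\]
Divide by $\delta^2$ and let $\delta\to0$. By \eqref{eq:step} and \eqref{eq:side}, the sum converges to $\Delta(Q)\sum_{n<J}2^ny^{2^{n+1}-2}$. The last term is nonnegative, and its upper limit is bounded by \eqref{eq:tail} with $n=J$. That bound tends to $0$ as $J\to\infty$, which proves Proposition \ref{prop:series}.

\begin{thebibliography}{99}

\bibitem{Arikan} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 7, 2009.

\bibitem{STA} E. \c{S}a\c{s}o\u{g}lu, E. Telatar and E. Ar{\i}kan, ``Polarization for arbitrary discrete memoryless channels,'' \emph{Proc. IEEE ITW}, 2009.

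\bibitem{ParkBarg} W. Park and A. Barg, ``Polar codes for $q$-ary channels, $q=2^r$,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 2, 2013.

\bibitem{SP} A. G. Sahebi and S. S. Pradhan, ``Multilevel channel polarization for arbitrary discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013.

\bibitem{NT16} R. Nasser and E. Telatar, ``Polar codes for arbitrary DMCs and arbitrary MACs,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 6, 2016.

\bibitem{Sakai} Y. Sakai, K. Iwata and H. Fujisaki, ``Asymptotic distribution of multilevel channel polarization for a certain class of erasure channels,'' arXiv:1801.04422.

\bibitem{Levels} R. Nasser, ``On the polarization levels of automorphic-symmetric channels,'' arXiv:1811.05203.

\bibitem{STY} E. \c{S}a\c{s}o\u{g}lu, E. Telatar and E. Yeh, ``Polar codes for the two-user multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 10, 2013.

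\bibitem{AT} E. Abbe and E. Telatar, ``Polar codes for the $m$-user multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 8, 2012.

\bibitem{NT17} R. Nasser and E. Telatar, ``Fourier analysis of MAC polarization,'' arXiv:1501.06076.

\bibitem{Korada} S. B. Korada, \emph{Polar Codes for Channel and Source Coding}, Ph.D. thesis, EPFL, 2009.

\bibitem{SR} D. Sutter and J. M. Renes, ``Universal polar codes for more capable and less noisy channels,'' \emph{Proc. IEEE ITW}, 2014.

\bibitem{HKU} S. H. Hassani, S. B. Korada and R. Urbanke, ``The compound capacity of polar codes,'' \emph{Proc. Allerton Conf.}, 2009.

\bibitem{RSH} J. M. Renes, D. Sutter and S. H. Hassani, ``Alignment of polarized sets,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 34, no. 2, 2016.

\bibitem{Wilkie} A. J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol. 9, no. 4, 1996.

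\bibitem{Korner} J. K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}, Springer, 1987.

\bibitem{Agarwal} M. Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv:1804.05977.

\bibitem{GMM} A. G\'omez, C. Mej\'{\i}a and J. A. Montoya, ``Defining the almost-entropic regions by algebraic inequalities,'' \emph{Int. J. Inf. Coding Theory}, vol. 4, 2017.

\bibitem{Li} C. T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324.

\bibitem{Monotone} E. Ar{\i}kan, ``Polar coding for the Slepian-Wolf problem based on monotone chain rules,'' \emph{Proc. IEEE ISIT}, 2012.

\bibitem{HU} S. H. Hassani and R. Urbanke, ``Universal polar codes,'' \emph{Proc. IEEE ISIT}, 2014.

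\bibitem{SW} E. \c{S}a\c{s}o\u{g}lu and L. Wang, ``Universal polarization,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 6, 2016.

\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}, Cambridge University Press, 2008.

\bibitem{MP} A. Makur and Y. Polyanskiy, ``Comparison of channels: Criteria for domination by a symmetric channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 8, 2018.

\bibitem{Hardy} G. H. Hardy, ``On certain oscillating series,'' \emph{Quart. J. Math.}, vol. 38, 1907.

\bibitem{Linear} R. Nasser, ``Polar codes for the $m$-user multiple access channels,'' arXiv:1112.1770.

\end{thebibliography}
\end{document}
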